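# On the Cost of Complete Symmetry Breaking for Model Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devriendt, Bogaerts, Bruynooghe and Denecker showed that $n-1$ lex-leader constraints completely break the symmetry of $n$ interchangeable domain elements, provided that the symmetry acts on at most one argument position of each output symbol. We prove that this condition is exactly the limit of polynomial size. As soon as two input positions of a symbol are involved, $(1-o(1))\,n!$ constraints are needed, so posting all of them is asymptotically optimal. For undirected graphs, the optimum is $\Theta(n!)$ under the row-wise order and $(n!)^{1-o(1)}$ under the column-wise order. Finally, every order on the edge variables of a graph requires $2^{n/2-O(\log n)}$ constraints. None of these bounds relies on a complexity assumption.

## 1 Introduction

Combinatorial problems often involve objects whose names are irrelevant, such as identical tasks, the vertices of an unknown graph, or the elements of an algebra. A set of $n$ such objects gives rise to $n!$ symmetries. The lex-leader method (Crawford et al. 1996) removes them with one constraint per symmetry, and it is natural to ask how many of these constraints can be dropped.

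For model expansion, Devriendt et al. (2016) gave a condition under which $n-1$ constraints suffice. Graphs and binary operations violate that condition, yet on small domains they too admit complete sets far smaller than $n!$ (Itzhakov and Codish 2016; Codish and Janota 2025), at least within particular classes of algebras (Dančo et al. 2025). Since finding lex-leaders is NP-hard (Babai and Luks 1983), such sets are expected to grow super-polynomially (Dančo et al. 2025; Codish et al. 2026). We know of no earlier unconditional proof of this.

In Section 3, we strengthen the theorem of Devriendt et al. to a dichotomy, and show that for relations and binary operations *almost no* constraint can be dropped. Section 4 gives factorial bounds for undirected graphs. Section 5 shows that no reordering of the variables avoids exponential growth. Section 6 lists what remains open. All proofs are in Appendix A.

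## 2 Preliminaries

We use the framework of Devriendt et al. (2016). A model expansion problem $MX(T,I_{in})$ with finite domain $D$ asks for the structures $I$ over an output vocabulary $\Sigma_{out}$ such that $I_{in}\sqcup I\models T$. These are its *solutions*. A symbol $S/k$ has *input positions* $S|1,\dots,S|k$, and a function symbol also has the *output position* $S|0$.

Given a set $A$ of positions and a permutation $\pi$ of $\delta\subseteq D$, the transformation $\sigma^A_\pi$ applies $\pi$ at the positions in $A$ of every tuple of a structure. If all these transformations preserve the set of solutions, $\delta$ is *$A$-interchangeable*, and they form the group $\mathbb G^A_\delta$. We fix an order on $D$ and identify $\delta$, in this order, with $[n]=\{1,\dots,n\}$. Logarithms have base 2.

Unless stated otherwise, ground atoms are ordered first by symbol and then lexicographically by tuple. A function is represented by its graph, with the value last. We write $I\prec I'$ if the first atom on which the two differ is false in $I$. The *lex-leader constraint* of $\pi$ requires $I\preceq\sigma^A_\pi(I)$.

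**Definition 2.1.** A permutation $\pi$ *covers* a solution $I$ if $\sigma^A_\pi(I)\prec I$. It is a *backbone* if some solution is covered by $\pi$ alone. A set of permutations is *complete* if its lex-leader constraints leave one solution in each orbit. We write $\kappa$ for the least size of a complete set.

The terms "cover" and "backbone" are from Codish and Janota (2025). A set is complete exactly when it covers every solution that is not least in its orbit. Hence a complete set contains all backbones, and $\kappa\le n!-1$.

## 3 Complete breaking of subdomain interchangeability

**Example 3.1.** Let $\delta$ be a set of identical tasks. An output predicate $\mathit{At}/2$ that relates tasks to time slots has only $\mathit{At}|1$ in $A$. An output predicate $\mathit{Sends}/2$ that records which tasks send data to which has both of its positions in $A$. ▽

The first situation is handled by the following result, which builds on work of Flener et al. (2002) and Shlyakhter (2007).

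**Theorem 3.2 (Devriendt et al. 2016).** *Let $\delta$ be $A$-interchangeable. If no output symbol has two positions in $A$, then $\{(i\;\;i{+}1):1\le i<n\}$ is complete.*

This guarantee does not depend on the theory. To find the best guarantee of this kind for other sets $A$, we take the empty theory, since a set that is complete there is complete for every theory.

We assume that some $\Sigma_{out}$-structure is fixed by all of $\mathbb G^A_\delta$. This fails only if $\delta=D$ and some function has its output, but none of its inputs, in $A$.

**Theorem 3.3 (Dichotomy).** *For the empty theory, the following hold.*

1. *If some output symbol has two input positions in $A$, then the number of backbones, and hence $\kappa$, is at least*
$$\Big(1-\frac{(\lceil\log n\rceil+2)^2}{n}\Big)\,n!.$$
2. *If some output function has an input position and its output position in $A$, then $\kappa\ge 2^{\Omega(n)}$.*

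*Thus $\kappa\le n-1$ under the condition of Theorem 3.2, and $\kappa$ is at least exponential whenever that condition fails.*

The idea behind part 1 is that a logarithmic number of elements can tell all others apart, as in canonical labelling of random graphs (Babai et al. 1980). We plant two such sets of elements. One sorts the domain in its given order, and the other sorts it according to $\pi$. These two orders stay tied until every other order has lost, and one further tuple then decides between them.

**Example 3.4 (Example 3.1 continued).** Let $n=12$ and $\pi(p)=13-p$. Let $K$ be the relation whose non-empty rows are

$$\begin{array}{c|cc}
1&11111&0000000\\
2&10000&0000000\\
3&01000&1110000\\
4&00100&1001100\\
5&00010&0101010
\end{array}$$

Interpret $\mathit{Sends}$ as the complement of $K\cup\pi(K)\cup\{(7,12)\}$. Of all $12!$ permutations, only $\pi$ covers this structure. For $n=1000$, the same construction shows that over 85% of all permutations are backbones. ▽

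Part 1 includes the case of a single binary operation, for which Dančo et al. (2025) anticipated a super-polynomial bound.

## 4 Undirected graphs

Now let $T$ state that the only output symbol, $\mathit{Edge}/2$, is symmetric and irreflexive. Let $\delta=D$, and let $A$ contain both positions of $\mathit{Edge}$. Our order then reads the upper triangle of the adjacency matrix row by row, and complete sets are the *canonizing sets* of Itzhakov and Codish (2016).

**Theorem 4.1 (Row-wise order).** *There is a constant $c>0$ such that, for all large $n$, undirected graphs have at least $c\cdot n!$ backbones. Hence $\kappa=\Theta(n!)$.*

The additional difficulty is that an edge between the two planted sets is seen by both orders, and has to fit both of them.

Itzhakov and Codish found canonizing sets of sizes $135$, $842$ and $7853$ for $n=8,9,10$. These are about $0.33\%$, $0.23\%$ and $0.22\%$ of $n!$. By Theorem 4.1, this proportion cannot tend to zero.

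Recent work reads the upper triangle column by column instead (Codish et al. 2026). The growth is still factorial.

**Theorem 4.2 (Column-wise order).** *For undirected graphs under the column-wise order and all large $n$,*
$$\kappa\ge(n-2\lceil\log n\rceil-11)!=(n!)^{1-o(1)}.$$

Codish et al. also split lex-leader constraints into *graph patterns*. A pattern covers only graphs that its permutation covers, so our lower bounds apply to the number of patterns as well.

## 5 Arbitrary orders on atoms

Luks and Roy (2004) showed that the natural lex-leader formula can be exponentially large even for an abelian group, but that abelian groups have small lex-leader formulas after the variables are reordered. For our groups, no reordering yields a small complete set.

**Theorem 5.1.** *For undirected graphs, $\kappa\ge 2^{n/2-O(\log n)}$ uniformly over all linear orders on the ground atoms. The same bound holds in the setting of Theorem 3.3 whenever an output predicate has two positions in $A$.*

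For an arbitrary order, we cannot describe the least graph of an orbit. We show instead that a suitable graph leaves very few choices open, whatever the order is.

Fix an order on the unordered pairs from $[n]$, and let $m=\lceil n/2\rceil$. For a graph $H$ on $[m]$ and a map $c\colon[n]\to[m]$, let $H_c$ be the graph on $[n]$ in which $uv$ is an edge iff $c(u)c(v)$ is an edge of $H$.

**Definition 5.2.** A pair $uv$ is *loose* for $c$ if there is a map $c'\colon[n]\to[m]$ that differs from $c$ at $u$ or at $v$, while $H_{c'}$ and $H_c$ agree on all pairs before $uv$. For $i\ne j$, the *block* $ij$ is the set of pairs between $c^{-1}(i)$ and $c^{-1}(j)$. A block is loose if it contains a loose pair.

**Lemma 5.3.** *Let $H$ be uniformly random. With probability at least $1-n^{-n}$, every map $c$ has fewer than $14\,n\log n$ loose blocks.*

We apply the lemma to a graph whose vertices come in twins, and use the blocks that are not loose to tie the swaps of different twins together. Groups of such swaps also underlie the examples of Luks and Roy. The use of straight and twisted matchings between twins is familiar from Cai et al. (1992).

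## 6 Conclusion

The condition of Devriendt et al. marks the point at which complete lex-leader symmetry breaking jumps from linear to at least exponential size. For predicates, the jump is from at most $n-1$ constraints to all but a vanishing fraction of the $n!$ candidates.

Two of our bounds are not known to be tight. For arbitrary orders on atoms we expect $(n!)^{1-o(1)}$, but have proved only the exponential bound of Theorem 5.1. We also have no upper bound matching part 2 of Theorem 3.3.

Our results concern lex-leader constraints only, and a restrictive theory may need fewer of them. Complete constraints of another form exist with quasi-polynomial size (Babai 2019; Anders et al. 2024). Anders et al. show that producing them in polynomial time would place graph isomorphism in coNP.

## Appendix A Proofs

An *ordering* $v=(v_1,\dots,v_n)$ lists the elements of a relation, graph or function. The *word* of $v$ is the table obtained by renaming each $v_i$ to $i$, read in the order under consideration. Words are compared lexicographically. We write $\mathrm{id}$ for the ordering $(1,\dots,n)$ and $\pi$ for $(\pi(1),\dots,\pi(n))$.

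In the first three proofs, we encode objects so that a *larger word gives a smaller structure*. For graphs, this is done by taking complements. Then $\pi^{-1}$ is a backbone if, for some object, $\pi$ is the only ordering with a larger word than $\mathrm{id}$.

We use the following fact, which follows by induction on the rows.

**(S)** If the columns of a 0/1 matrix are lexicographically non-increasing, then no permutation of the columns increases its row-by-row word.

### Theorem 3.3

*Two input positions in $A$ give at least $(1-(\lceil\log n\rceil+2)^2/n)\,n!$ backbones. An input and the output position give $\kappa\ge2^{\Omega(n)}$.*

*Proof.* Let $S$ be the symbol in question, and give all other symbols invariant interpretations. In part 1, let $a<b$ be input positions of $S$ in $A$. We encode a relation $E$ or an operation $*$ on $[n]$ as follows.

- If $S$ is a predicate, let $S(\bar d)$ hold iff $(d_a,d_b)\notin E$.
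- If $S$ is a function and $S|0\notin A$, let $S(\bar d)=2$ if $(d_a,d_b)\in E$, and $S(\bar d)=1$ otherwise.
- If $S|0\in A$, let $S(\bar d)=d_a*d_b$ if $d_a,d_b\in\delta$, and $S(\bar d)=d_a$ otherwise.

In part 2, let $S|a\in A$ be an input position. We encode $g\colon[n]\to[n]$ by $S(\bar d)=g(d_a)$, where $g$ is extended by the identity outside $\delta$.

Each encoding commutes with the group action. The first tuple on which two encodings differ comes from the first entry in which the tables differ, and the larger entry gives the smaller structure.

**Part 1, relations.** Let $r=\lceil\log n\rceil+1$, and suppose that $\pi([r+1])\cap[r+1]=\emptyset$. By a union bound, this excludes at most a fraction $(r+1)^2/n$ of all permutations.

Define a relation $K$ whose rows after row $r$ are empty. Row $1$ is $[r]$. For $2\le i\le r$, row $i$ meets $[r]$ in $\{i-1\}$. For $p>r$, rows $2,\dots,r$ of column $p$ spell $n-p$ in binary. Put
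$$E=K\cup\pi(K)\cup\{(\pi(r+1),\pi(1))\}.$$

Let $v$ have a word at least as large as that of $\mathrm{id}$. Only $1$ and $\pi(1)$ have loops, so $v_1$ is one of them. Suppose $v_1=1$. The first row then forces $\{v_1,\dots,v_r\}=[r]$.

Assume that $v_l=l$ for all $l<i$, where $2\le i\le r+1$. On the first $i-1$ rows of $E$, columns $i,\dots,n$ are non-increasing. By (S), the words of $v$ and $\mathrm{id}$ agree on these rows. If $i\le r$, then row $i$ under $\mathrm{id}$ has a one in column $i-1$, whereas no element of $\{i+1,\dots,r\}$ has an arc into $[i-1]$. So $v_i=i$. At $i=r+1$, the remaining columns are distinct on the first $r$ rows, so $v=\mathrm{id}$.

In the same way, $v_1=\pi(1)$ forces $v=\pi$. The words of $\mathrm{id}$ and $\pi$ agree on the first $r$ rows. The next entry is $0$ for $\mathrm{id}$ and $1$ for $\pi$. Hence $\pi^{-1}$ is a backbone.

**Part 1, operations.** For $i\le r$, let $i*p=\max(i,p)$ if $(i,p)\in K$ and $i*p=\min(i,p)$ otherwise, except that $1*1=n$. Let $\pi(i)*\pi(p)=\pi(i*p)$ for $i\le r$. Let $\pi(r+1)*\pi(1)=\pi(r+1)$, and let $x*y=y$ in all remaining cases.

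Only $1$ and $\pi(1)$ are not idempotent, so again $v_1$ is one of them. Under any ordering, an off-diagonal entry $(i,j)$ is $i$ or $j$. Read it as a one if it is the larger of the two. The entries compared above then have the same values as before, and the diagonal entries of rows $2,\dots,r$ are tied. So the same argument applies.

**Part 2, trees.** Write $n=6N+k+1$ with $6\le k\le 11$, and let $h=\lfloor 2N/7\rfloor$. Choose $X\subseteq\{2,\dots,h-1\}$ of size $N-3h-2=h/2+O(1)$. There are $2^{\Omega(n)}$ such sets.

Build a tree on $N$ nodes by hanging three paths with $h$, $h$ and $h+1$ nodes from a root. For each $d\in X$, give the node at depth $d$ on the first path a sibling leaf. The *parent word* of an ordering of the nodes lists the positions of their parents, where the root is its own parent.

An ordering $u^*$ with least parent word starts at the root, and always continues with a child of the earliest node that has an unlisted child. So it is breadth-first, and it ends with the only node of depth $h+1$. Without that node, the tree has exactly one non-trivial automorphism, which exchanges the second and third paths. Applying it to $u^*$ gives an ordering $u$, which differs from $u^*$ by a permutation $\tau_X$ of the positions.

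The parent words of $u$ and $u^*$ differ in exactly the last entry. Any ordering with a smaller parent word than $u$ therefore shares their first $N-1$ entries. It lists the nodes of depth at most $h$ first, and differs from $u$ by an automorphism of the smaller tree. So it equals $u^*$.

The three branches occur in the same order on every level of $u^*$. Given the rank of the first branch, the runs of fixed points of $\tau_X$ reveal which levels have an extra leaf. So at most three sets $X$ share the same $\tau_X$.

**Part 2, functions.** Replace each node by a *centre* and five *leaves* that $g$ maps to it. Call one of the five the *port*, and let $g$ map each centre to the port of its parent. Add a fixed point with $k$ leaves of its own.

A port has at most four preimages. Hence the largest word begins with $k$ entries $n$, followed by five entries $n-j$ for each $j=1,\dots,N$. An ordering has this prefix exactly when it ends with the $N$ centres and the fixed point, and lists their groups of leaves in reverse order before them. In such an ordering, the entry of a centre lies in a later group when its parent is an earlier centre.

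Take an ordering of this kind that lists the centres as $u$ does and puts each port last in its group. It is not optimal, as $u^*$ shows. Any ordering with a larger word has the same prefix. At the first difference, its entry lies in a later group, since our ports are last. So it gives the centres a smaller parent word than $u$, and thus lists them as $u^*$ does.

A complete set therefore contains, for each $X$, a permutation that acts as $\tau_X$ on the positions of the centres. ∎

### Theorem 4.1

*Under the row-wise order, undirected graphs have $\Omega(n!)$ backbones.*

*Proof.* Let $n$ be large and $r=\lceil\log^3n\rceil$. For a constant fraction of all $\pi$, we construct a graph $K$ in which $[r]$ is a clique that meets every edge, and overlay it with $\pi(K)$. We specify $K$ by bits $M[i,p]$ for $i\le r<p$, and call $(M[1,p],\dots,M[r,p])$ the *column* of $p$.

**(1) Layers.** Let $s_i=\lceil\frac n3(\frac23)^{i-1}\rceil$ for $i\ge2$. Put $c_{r+1}=r+2$ and $c_i=c_{i+1}+s_i$ for $2\le i\le r$. Put $c_1=n$ and $s_1=n-c_2$. Then
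$$c_i=(\tfrac23)^{i-1}n+O(r),\qquad s_{i+1}\le s_i\le s_{i+1}+s_{i+2},\qquad c_r=r+3.$$
For $i\le r$, define the integer intervals $L_i=(c_{i+1},c_i]$, called *layers*, and $C_i=[i,c_i]$.

**(2) A seed of constant size.** Fix an even constant $t$ so large that
$$t+(8+6\log j)^2+3+4\log j<j\quad\text{for all }j>2t,\tag{A1}$$
and that a $2t\times2t$ binary matrix $B$ with the following properties exists. First, $B[1,1]=0$. Second, the $4t$ *seed words*, formed by the first $t$ entries of each row and each column, have distinct first halves. Third, each half of each seed word contains both symbols. A random matrix with $B[1,1]=0$ fails with probability $O(t^22^{-t/2})$, so such a $t$ exists.

Give each seed word $z$ an interval $J_z$ of length $\lfloor s_{t+3}/(16t)\rfloor$. The intervals of the words that begin with $1^{m-1}0$ are placed consecutively at the left end of $L_m$, in decreasing order of the words.

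**(3) The permutations.** For $j\le r$, call $\pi(j)$ and $\pi^{-1}(j)$ the *special positions of index $j$*. We require the following.

- The $2r$ special positions are distinct.
- For $j\le2t$, $\pi(j)$ lies in the interval of column $j$ of $B$, and $\pi^{-1}(j)$ in that of row $j$.
- For $j>2t$, both special positions of index $j$ are at least $n/j^2$.

In particular, all special positions are at least $n/r^2$. They can be chosen in at least
$$\lfloor s_{t+3}/(16t)\rfloor^{4t}\prod_{2t<j\le r}(n-n/j^2-2r)^2=\Omega(n^{2r})$$
ways, and each choice extends to $(n-2r)!$ permutations. So $\Omega(n!)$ permutations qualify.

**(4) Provisional columns.** Positions $r+1$ and $r+2$ get the column $1^r$. A position in $L_m$ starts with the column $1^{m-1}0^{r-m+1}$, which we change in two ways.

First, within $J_z$, the first $t$ bits become $z$ at the special position, $z+1$ to its left, and $z-1$ to its right. Here words are read as binary numbers, and these three have the same first half. The first $t$ bits are now non-increasing in $p$. Each special position of index at most $2t$ differs from all other positions in these bits.

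Second, give each $p>r$ the weight $w(p)=\frac1{2n}$, increased by $\frac1{8j^2}$ if $p$ is special of index $j$. The total weight is less than $1$. As in arithmetic coding, put
$$F(p)=\tfrac12w(p)+\sum_{q>p}w(q).$$
Then $F$ is strictly decreasing. If $2^{-d}\le w(p)/2$, the first $d$ binary digits of $F(p)$ differ from those of every other $F(q)$. Let $\tau(m,d)=t+(m+d)^2+m$, which is injective for $m,d\ge1$. For $p\in L_m$, write the $d$-th digit of $F(p)$ in row $\tau(m,d)$, whenever $\tau(m,d)\le r$.

A layer with at least two positions has $m=O(\log n)$, so it receives at least $\lceil\log 4n\rceil$ digits. Hence the columns of $r+2,\dots,n$ are strictly decreasing.

A special position of index $j>2t$ lies in a layer with $m\le3+4\log j$, and needs $d\le5+2\log j$ digits to be distinguished. By (A1), it differs from all other positions within the first $j-1$ rows.

So for a special position of any index $j$, we may change the bits in rows $i\ge\max(j,t+1)$ freely. This affects neither the order of the columns nor their initial segments $1^{m-1}0$.

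**(5) Making the two copies agree.** We need
$$M[i,\pi(j)]=M[j,\pi^{-1}(i)]\qquad(i,j\le r).\tag{A2}$$
For $i,j\le t$, both sides equal $B[i,j]$. Otherwise, overwrite the left side if $i\ge j$, and the right side if $i<j$. Step (4) permits this, and no bit occurs in two equations. This defines $K$, which depends on $\pi$ only through the special positions. Let $R_l$ be the neighbourhood of $l$ in $K$.

**(6) Degrees.** We claim that
$$|C_i\setminus R_l\setminus\{l\}|\ge s_i+s_{i+3}/2\qquad(i<l\le r).\tag{A3}$$
Outside the seed intervals and special positions, row $l$ vanishes on all layers $L_m$ with $m\le l$, with at most one exception. The exceptional layer has $m<l-3$. If it is $L_i$, the row vanishes on $L_{i+1}$, $L_{i+2}$ and $L_{i+3}$. Otherwise, it vanishes on $L_i$ and on one of $L_{i+1}$ and $L_{i+2}$. In both cases, these layers have total size at least $s_i+s_{i+3}$.

The seed intervals meet $C_i$ only if $i\le t$, and then they have at most $s_{i+3}/4$ positions in total. Special positions lie in $C_i$ only if $c_i\ge n/r^2$, and then $2r\le s_{i+3}/4$. This proves (A3). Taking $i=1$ gives $|R_l|\le0.62\,n$ for $l\ge2$.

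We now impose two further conditions on $\pi$:
$$\pi([r+5])\cap[r+5]=\emptyset,\qquad |\pi^{\pm1}(R_l)\cap C_i|\le\frac{|R_l||C_i|}{n}+n^{2/3}\quad(i,l\le r).\tag{A4}$$
The first excludes $o(n!)$ permutations. Given the special positions, the rest of $\pi$ is a uniformly random bijection. Each intersection size in (A4) then has variance $O(n)$ and mean within $O(r)$ of $|R_l||C_i|/n$. By Chebyshev's inequality, the second condition fails with probability $O(r^2n^{-1/3})$. So $\Omega(n!)$ permutations remain.

**(7) The graph.** Let $G$ consist of $K$, $\pi(K)$, and the two *extra* edges $\{r+1,r+5\}$ and $\{\pi(r+1),\pi(r+4)\}$. By (A2), for $l\le r$ the neighbourhoods of $l$ and $\pi(l)$ in $G$ are $R_l$ and $\pi(R_l)$. So the words of $\mathrm{id}$ and $\pi$ agree on the first $r$ rows.

Let $v$ have a word at least as large as that of $\mathrm{id}$, and suppose that $v_l=l$ for all $l<i$, where $1\le i\le r$. By (S), the two words agree on the first $i-1$ rows. Hence $v$ fills the positions in $C_i$ with the vertices of $C_i$. Row $i$ under $\mathrm{id}$ begins with $c_{i+1}-i$ ones. So $v_i$ has at least $c_{i+1}-i$ neighbours in $C_i$, or equivalently at most $s_i$ non-neighbours there. We examine the candidates other than $i$.

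- A vertex $l$ with $i<l\le r$ is excluded by (A3).
- If $\pi(l)\in C_i$ with $2\le l\le r$, then $c_i\ge n/r^2$. By (A4), $\pi(l)$ has at most $0.62\,c_i+n^{2/3}<c_{i+1}-i$ neighbours in $C_i$.
- Since $B[1,1]=0$, the vertex $\pi(1)$ lies in $L_1$. It is a candidate only for $i=1$.
- Any other vertex has at most $2r+1$ neighbours, which is too few if $c_i\ge n/r^2$. Otherwise $C_i$ contains no special position. For $i<r$, the vertex then has at most $r-i+2<c_{i+1}-i$ neighbours in $C_i$. For $i=r$, it needs two but has at most one, since $C_r$ contains no extra edge.

So $v_1\in\{1,\pi(1)\}$, and $v_1=1$ forces $v_i=i$ for all $i\le r$. By (S) and step (4), $v$ is then $\mathrm{id}$, possibly with positions $r+1$ and $r+2$ exchanged. The same argument applies to $\pi^{-1}(G)$, with $\pi^{-1}$ in place of $\pi$. It shows that $v_1=\pi(1)$ forces $v=\pi$, up to the same exchange.

Row $r+1$ begins with $0010$ under $\pi$, with $0001$ under $\mathrm{id}$, and with $0000$ under the two exchanged orderings. Hence only $\pi$ has a larger word than $\mathrm{id}$. ∎

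### Theorem 4.2

*Under the column-wise order, $\kappa\ge(n-2\lceil\log n\rceil-11)!$.*

*Proof.* Let $r=\lceil\log n\rceil+5$ and $k=n-2r-1$. Choose words $w_1>\dots>w_k$ of length $r$. The first ones are $1^i0^{r-i}$ for $i=r-2,\dots,2$, and the others have the form $100u10$.

For a permutation $\rho$ of $[k]$, take disjoint cliques $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$, and further vertices $y_1,\dots,y_k,z$. Join $y_j$ to the first clique according to $w_j$, and join $y_{\rho(j)}$ to the second clique according to $w_j$. Join $z$ to $a_r$.

Column $j$ of a word lists the adjacencies of $v_j$ to $v_1,\dots,v_{j-1}$. We claim that the first $r+k$ columns are maximal exactly for the orderings that begin with
$$a_1,\dots,a_r,y_1,\dots,y_k\qquad\text{or}\qquad b_1,\dots,b_r,y_{\rho(1)},\dots,y_{\rho(k)}.$$

These two beginnings give the same columns. A maximal ordering starts with an $r$-clique, and there are only two. Suppose it starts with the first; the other case is analogous.

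The next vertex must be $y_1$, the only one with $r-2$ neighbours in the clique, and those neighbours must come first. Now let $i$ run from $r-3$ down to $2$, and suppose that $\{v_1,\dots,v_{i+1}\}=\{a_1,\dots,a_{i+1}\}$. The only unused vertex with at least $i$ neighbours in this set is the one with word $1^i0^{r-i}$. It comes next, and forces $\{v_1,\dots,v_i\}=\{a_1,\dots,a_i\}$.

This orders the clique, up to exchanging $a_1$ with $a_2$ and $a_{r-1}$ with $a_r$. The remaining words begin and end with $10$, which settles both choices. The remaining $y_j$ then follow in decreasing order of their words, since no other unused vertex is adjacent to $a_1$. This proves the claim.

An ordering of the first kind can continue with $z$, which puts a one among the first $r$ entries of the next column. An ordering of the second kind has only zeros there. So the best ordering of the second kind can be improved, and only by moving to the first kind. The restriction of such a move to positions $r+1,\dots,r+k$ determines $\rho$. Hence $\kappa\ge k!$. ∎

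### Lemma 5.3

*With probability at least $1-n^{-n}$, every map $c$ has fewer than $14\,n\log n$ loose blocks.*

*Proof.* Suppose some $c$ has at least $14\,n\log n$ loose blocks. Let $Q$ contain one loose pair from each of them.

We mark vertices in rounds, as long as some pair of $Q$ has both ends unmarked. In round $\rho$, let $e_\rho$ be the last such pair, and let $c_\rho$ be a map that shows it to be loose. Mark every unmarked vertex $u$ with $c_\rho(u)\ne c(u)$, and note its round and its new value $c^*(u)=c_\rho(u)$. Each round marks an end of $e_\rho$, so there are at most $n$ rounds.

The *record* consists of $c$, the round of each vertex, $c^*$, and the pairs $e_\rho$. There are at most $m^n(n+1)^nm^nn^{2n}\le n^{5n}$ records.

A record determines $c_\rho$ on the vertices that are unmarked at the start of round $\rho$. It therefore determines the system of equations
$$H(c(u),c(v))=H(c_\rho(u),c_\rho(v)),$$
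taken over all rounds $\rho$ and all pairs $uv$ before $e_\rho$ whose ends are unmarked at the start of that round. With $H(i,i)=0$, this is a linear system over $\mathbb F_2$ in the edge variables of $H$, and $H$ satisfies it.

For $uv\in Q$, let $\rho$ be the first round that marks one of its ends, say $u$. Unless $uv=e_\rho$, the pair precedes $e_\rho$ and contributes an equation. That equation is trivial only if the block of $uv$ is $c(u)c^*(u)$, which happens for at most one pair of $Q$ per vertex $u$.

So at least $|Q|-2n$ distinct variables occur in non-trivial equations. Each equation has at most two variables, so the rank is at least $(|Q|-2n)/2\ge6\,n\log n$. A random $H$ satisfies a fixed system of this rank with probability at most $n^{-6n}$. A union bound over the records finishes the proof. ∎

### Theorem 5.1

*For every order on the ground atoms, $\kappa\ge2^{n/2-O(\log n)}$.*

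*Proof.* Given a predicate $S$ with positions $a\ne b$ in $A$, encode a graph by letting $S(\bar d)$ hold iff $d_ad_b$ is an edge. Interpret the other symbols invariantly, and order the pairs of vertices by their first atoms. It then suffices to treat graphs, where the smaller of two graphs is the one that lacks the first pair on which they differ.

**(1) The base graph.** Choose $H$ as in Lemma 5.3 such that, in addition, any two vertices have at least $m/5$ common non-neighbours. For large $n$, a random graph has both properties with high probability.

Consider the maps $c$ whose fibres, called *classes*, have size two, except for one singleton if $n$ is odd. Choose one for which $G=H_c$ is least. Then $G$ is least in its orbit.

Discard the singleton, and the $O(\log n)$ classes that are involved in more than $m/20$ loose blocks. Let $W$ be the set of remaining classes. Let $\Lambda$ be the graph on $W$ whose edges are the blocks that are neither loose nor edges of $H$. Any two vertices of $\Lambda$ have at least $m/5-m/10-O(\log n)\ge m/20$ common neighbours.

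Let $pq$ be the edge of $\Lambda$ whose first pair comes last. Call $U\subseteq W$ *admissible* if $p\in U$, $q\notin U$, and both $U$ and $W\setminus U$ are connected in $\Lambda$. For a random $U$ with $p\in U$ and $q\notin U$, with probability $1-o(1)$ any two vertices have common neighbours on both sides. So there are $(1-o(1))2^{|W|-2}=2^{n/2-O(\log n)}$ admissible sets.

**(2) A graph for each admissible set.** Join spanning trees of $U$ and of $W\setminus U$ by the edge $pq$. Each block of the resulting tree consists of two perfect matchings. Obtain $G_U$ from $G$ by adding one matching in each tree block. In $pq$, add the one that contains the first pair of the block. In every other tree block, add the one that avoids the first pair.

Swapping the two vertices of every class in $U$ changes only the matching in $pq$, and makes the graph smaller. So a complete set contains some $\pi$ with $\pi(G_U)\prec G_U$. It remains to show that $\pi$ determines $U$.

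**(3) The permutation respects the classes.** Let $f$ be the first pair on which $\pi(G_U)$ and $G_U$ differ, so that $f\in G_U\setminus\pi(G_U)$. Put $c'=c\circ\pi^{-1}$, so that $\pi(G)=H_{c'}$.

Suppose that $\pi(G)$ and $G$ first differ at a pair $e$ before $f$. Since $G$ is least, $e\in\pi(G)\setminus G$. Then $e\in\pi(G_U)$, hence $e\in G_U$, and so $e$ lies in a tree block. Thus $e$ is not loose, and $c'=c$ on its ends. This contradicts the choice of $e$.

So $\pi(G)$ and $G$ agree before $f$. As $f\notin\pi(G)$ and $G$ is least, $f\notin G$. Hence $f$ lies in a tree block. Moreover, for every pair $e$ of a tree block up to and including $f$, the map $\pi^{-1}$ sends each end of $e$ into its own class, because $e$ is not loose.

**(4) Recovering $U$.** Call a class *kept* if $\pi^{-1}$ fixes one of its vertices, and *flipped* if $\pi^{-1}$ maps one of its vertices to the other. No class is both. For a pair $e$ as at the end of step (3), each of its two classes has one of these statuses. The graphs $\pi(G_U)$ and $G_U$ agree on $e$ exactly when the two statuses are equal.

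The two classes of $f$ therefore have different statuses. The graphs then also differ on the first pair of that block, so $f$ is this first pair. Since $f\in G_U$, the block is $pq$.

Every other tree block has its first pair before $f$, so its two classes have equal statuses. Thus $U$ consists of exactly those classes in $W$ that have the same status as $p$. Different admissible sets therefore require different permutations. ∎
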